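\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of transverse rigidity]
{A Short Proof of Rigidity for Stationary Navier-Stokes Solutions
under a Transverse Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gui, Liu, Wang, and Xie showed that, for $n\geq5$, a stationary
Navier-Stokes flow that is smooth off the axis $\{x'=0\}$ of $\R^n$ and
satisfies $|u(x)|\leq M|x'|^{-1}$ is zero. We give a short proof that uses
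no Green function, Moser iteration, hole-filling, or Morrey space. A
truncation and Hardy's inequality show that the total head pressure is
nonpositive. One radial test function and a blow-down then show that it
vanishes. The same proof allows the axis to be replaced by any subspace of
codimension at least four. Quantitative local regularity, from which
rigidity was originally deduced, is recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

This paper concerns the stationary Navier-Stokes system
\begin{equation}\label{NS}
 -\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \divg u=0
\end{equation}
for a velocity $u$ and a pressure $p$ on an open subset of $\R^n$. The
scaling
\begin{equation}\label{scaling}
 u^\lambda(x)=\lambda u(\lambda x),\qquad
 p^\lambda(x)=\lambda^2p(\lambda x),\qquad\lambda>0,
\end{equation}
maps solutions to solutions, and one would like to classify the solutions
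obeying a bound that it preserves. The smooth nonzero $(-1)$-homogeneous
solutions in $\R^n\setminus\{0\}$ are the Landau solutions when $n=3$, and
there are none when $n\geq4$; see \v{S}ver\'ak~\cite{Sverak}. For $n\geq4$,
Bang, Gui, Liu, Wang, and Xie~\cite{BGLWX} replaced homogeneity by the
bound $|u(x)|\leq M/|x|$. Chen, Wang, Wang, Yang, and Yu~\cite{CWWYY}
weakened this to a cubic Morrey bound in dimensions four and five.

Gui, Liu, Wang, and Xie~\cite{GLWX} then treated solutions that may be
singular along a whole line in $\R^n$, $n\geq5$. Their proof, the only one
we know of, passes through a local regularity theorem. It constructs
approximate Green functions for an adjoint drift operator and estimates
them by two Moser-type iterations. It then proves a weighted decay estimate
by hole-filling, and ends with a bootstrap for the Stokes system in Morrey
spaces. Our purpose is to prove their rigidity theorem without these steps.

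As in those papers, and in the earlier work of Frehse and
R\r{u}\v{z}i\v{c}ka~\cite{FR} and Struwe~\cite{Struwe}, we work with the
total head pressure $H=\frac12|u|^2+p$. Where the solution is smooth,
multiplying \eqref{NS} by $u$ gives
\begin{equation}\label{energy}
 |\nabla u|^2=\tfrac12\Delta|u|^2-\divg(Hu).
\end{equation}
Combined with $-\Delta p=\p_iu_j\,\p_ju_i$, this becomes
\begin{equation}\label{Heq}
 -\Delta H+u\cdot\nabla H=-\frac12\sum_{i,j}(\p_iu_j-\p_ju_i)^2 .
\end{equation}

\subsection{Main results}

Throughout the paper, $4\leq m\leq n$ and
\[
 x=(x',x'')\in\R^m\times\R^{n-m},\qquad r=|x'|,\qquad \Sigma=\{x'=0\}.
\]

\begin{theorem}\label{thm:main}
Let $(u,p)$ be a smooth solution of \eqref{NS} in $\R^n\setminus\Sigma$
such that, for some constant $M$,
\begin{equation}\label{transverse}
 |u(x)|\leq\frac{M}{|x'|}
\end{equation}
everywhere in $\R^n\setminus\Sigma$. Then $u\equiv0$.
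\end{theorem}

\begin{remark}
The case $m=n-1$, $n\geq5$, is exactly the main theorem of Gui, Liu, Wang,
and Xie \cite[Theorem~1.2]{GLWX}. The case $m=n$ is the whole-space theorem
of \cite{BGLWX}. We have not found the cases $m\leq n-2$ in the literature.
The statement is false for $m=3$: as observed in \cite{GLWX}, one can
extend a Landau solution trivially in the remaining variables.
\end{remark}

The next result contains \cite[Theorem~1.3]{GLWX}. We deduce it from
Theorem~\ref{thm:main}, in whose proof it plays no part.

\begin{theorem}[Quantitative local regularity]\label{thm:local}
Let $(u,p)$ be a smooth solution of \eqref{NS} in $B_1\setminus\Sigma$ that
satisfies \eqref{transverse} there. Then $(u,p)$ has a smooth extension to
$B_{1/8}$, and
\[
 \|u\|_{L^\infty(B_{1/8})}+\|\nabla u\|_{L^\infty(B_{1/8})}\leq C(n,M).
\]
\end{theorem}

The removability and exterior decay results of \cite[Section~6]{GLWX}
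follow from Theorem~\ref{thm:local} by the arguments given there.

\subsection{Key ideas and outline of the proof}

We return to the plan used in \cite{BGLWX} for a point singularity: prove
first that $H\leq0$, and then use a weighted integral of $H$.

\emph{Step 1: integrability near $\Sigma$.} We need only that
$|H|\leq Cr^{-2}$, that the equations hold weakly across $\Sigma$, and that
$H\in L^2_{\rm loc}(\R^n)$. Our proofs of these facts are condensed from
\cite[Section~2]{GLWX}.

\emph{Step 2: the sign of $H$.} This is the new step. For a point
singularity the sign is obtained from a power of the positive part $H_+$.
The scale-invariant power is $H_+^{(n-2)/2}$, and cutting it off at
distance $\eps$ from a line leaves an error that is a priori only
$O(\eps^{-1})$. We apply the classical energy estimate for a convex
function of a subsolution to
\[
 w=\bigl(\sqrt{H_+}-1\bigr)_+^2
\]
instead. Since $w$ grows only linearly in $H$, the cutoff error at $\Sigma$
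tends to zero. Since $w$ vanishes where $H\leq1$, it is supported in a tube
around $\Sigma$. Finally, the square root is chosen so that, in this tube,
Hardy's inequality bounds the transport term $|u|w$ by the dissipation. A
cutoff of length $R$ along the tube puts a factor $1/R$ in front of the
transport term, so the size of $M$ does not matter.

\emph{Step 3: from the sign to rigidity.} The radial pressure identity of
Frehse and R\r{u}\v{z}i\v{c}ka~\cite{FR} bounds $\int|H||x-z|^{2-n}\,dx$ by
a term at infinity. A blow-down limit therefore has zero head pressure and
is trivial, so the term at infinity is zero. This use of a blow-down
appears, for suitable weak solutions in dimension five, in
\cite[Section~3]{CWWYY}. Under \eqref{transverse} it works in every
dimension and needs only the Arzel\`a-Ascoli theorem and dominated
convergence.

\subsection{Organization of the paper}

Sections~\ref{sec:prelim}, \ref{sec:sign}, and \ref{sec:rigidity} carry out
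the three steps and contain the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:local} derives Theorem~\ref{thm:local}.

\subsection{Notation}

We write $B_R(z)$ for an open ball and $B_R=B_R(0)$, and we sum over
repeated indices. Integrals without a domain are over $\R^n$. Constants $C$
depend only on $n$ and $M$, with any further dependence shown by a
subscript. If $m=n$, we read $|x''|$ as $0$.

Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. For $0<\eps<1$ and a given
$\phi\in C_c^\infty(\R^n)$, put
\[
 \chi_\eps=1-\zeta(r/\eps),\qquad
 A_\eps=\supp\phi\cap\{\eps\leq r\leq2\eps\}.
\]
Then $|\nabla^k\chi_\eps|\leq C_k\eps^{-k}$. Because $m\geq4$,
\begin{equation}\label{volume}
 |A_\eps|\leq C_\phi\,\eps^4,\qquad
 \int_{B_R(z)}r^{-a}\,dx\leq CR^{n-a}\quad(z\in\R^n,\ 0\leq a\leq3).
\end{equation}

\section{Preliminary estimates}\label{sec:prelim}

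In Sections~\ref{sec:prelim}--\ref{sec:rigidity}, the pair $(u,p)$
satisfies the hypotheses of Theorem~\ref{thm:main}.

\subsection{Pointwise bounds}

The only result about \eqref{NS} that we quote is the regularity of bounded
solutions. It is a standard consequence of the interior estimates for the
linear Stokes system; see \cite[Section~IV.4]{Galdi} and \cite{ST}. If
$|u|\leq K$ in $B_1$, $p\in L^1(B_1)$, and \eqref{NS} holds in
distributions, with the nonlinear term read as $\divg(u\otimes u)$, then
$(u,p)$ is smooth in $B_1$ and
\begin{equation}\label{interior}
 \|\nabla^ku\|_{L^\infty(B_{1/2})}
 +\|\nabla^{k+1}p\|_{L^\infty(B_{1/2})}\leq C(n,k,K),\qquad k\geq0.
\end{equation}

\begin{lemma}\label{lem:pointwise}
After a constant is subtracted from $p$,
\begin{equation}\label{pointwise}
 |\nabla^ku|\leq C_kr^{-1-k},\qquad|\nabla^kp|\leq C_kr^{-2-k},
 \qquad k\geq0.
\end{equation}
\end{lemma}

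\begin{proof}
Rescaling $B_{r/2}(x)$ to the unit ball and using \eqref{interior} gives
every bound except the one for $p$ itself. Let $e\in S^{m-1}$ and
$y\in\R^{n-m}$. As $|\nabla p|\leq Cr^{-3}$, the limit
$c(e,y)=\lim_{t\to\infty}p(te,y)$ exists, and
$|p(te,y)-c(e,y)|\leq Ct^{-2}$. Two points $(te,y)$ and
$(t\tilde e,\tilde y)$ are joined in $\{r=t\}$ by a path of length at most
$\pi t+|y-\tilde y|$, on which $|\nabla p|\leq Ct^{-3}$. Letting
$t\to\infty$ shows that $c$ is constant, and we subtract it.
\end{proof}

We keep this normalization from now on. It is preserved by
\eqref{scaling}, and it gives $|H|\leq Cr^{-2}$.

\subsection{Weak extension and square integrability}

We use Hardy's inequality in the following form. If $f$ is locally
Lipschitz in $\R^m\setminus\{0\}$ and vanishes for large $r$, then
\begin{equation}\label{hardy}
 \int_{\R^m}\frac{f^2}{r^2}\,dx'\leq\int_{\R^m}|\nabla_{x'}f|^2\,dx'.
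\end{equation}
No condition at the origin is needed. Indeed,
\[
 \divg_{x'}\Bigl(\frac{f^2x'}{r^2}\Bigr)
 =(m-2)\frac{f^2}{r^2}+\frac{2f\p_rf}{r}
 \geq\frac{f^2}{r^2}-|\nabla_{x'}f|^2,
\]
and the integral of the left side over $\{r>\eps\}$ equals
$-\eps^{-1}\int_{\{r=\eps\}}f^2\,d\sigma\leq0$.

\begin{lemma}\label{lem:extension}
The system \eqref{NS} holds in distributions in $\R^n$. In particular,
\begin{equation}\label{pressure}
 \int(p\,\Delta\phi+u_iu_j\,\p_i\p_j\phi)\,dx=0
 \qquad\text{for all }\phi\in C_c^\infty(\R^n).
\end{equation}
Moreover, $H\in L^2_{\rm loc}(\R^n)$.
\end{lemma}

\begin{proof}
By \eqref{volume} and \eqref{pointwise}, the functions $|u|^2$, $p$, and
$Hu$ are locally integrable in $\R^n$. Test each equation of \eqref{NS}
with $\chi_\eps\phi$ and move all derivatives onto the test function. The
terms in which $\chi_\eps$ is differentiated are
$O(\eps^{-3}|A_\eps|)=O(\eps)$. This proves the first assertion, and taking
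the divergence of the momentum equation gives \eqref{pressure}.

For $m\geq5$ the last assertion is immediate from $|H|\leq Cr^{-2}$. To
include $m=4$, test \eqref{energy} with $\chi_\eps\phi^2$:
\begin{align*}
 \int|\nabla u|^2\chi_\eps\phi^2\,dx
 &=\int\Bigl(\tfrac12|u|^2\Delta(\chi_\eps\phi^2)
   +Hu\cdot\nabla(\chi_\eps\phi^2)\Bigr)dx\\
 &\leq C_\phi\bigl(1+\eps^{-4}|A_\eps|\bigr)\leq C_\phi .
\end{align*}
Let $\eps\to0$. Applying \eqref{hardy} to $\phi u_i$ for each fixed $x''$,
we get
\[
 \int\phi^2|u|^4\,dx\leq M^2\int\frac{|\phi u|^2}{r^2}\,dx
 \leq M^2\int_{\R^n\setminus\Sigma}|\nabla(\phi u)|^2\,dx<\infty .
\]
For any ball $B$, Plancherel's theorem now shows that
$q=\p_i\p_j(-\Delta)^{-1}(\mathbf 1_Bu_iu_j)$ belongs to $L^2(\R^n)$. By
\eqref{pressure}, $p-q$ is harmonic in $B$. Hence $p$ and $H$ belong to
$L^2_{\rm loc}(\R^n)$.
\end{proof}

\section{The sign of the total head pressure}\label{sec:sign}

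\begin{proposition}\label{prop:sign}
We have $H\leq0$ in $\R^n\setminus\Sigma$.
\end{proposition}

\begin{proof}
It is enough to prove $H\leq1$. Applied to $(u^\lambda,p^\lambda)$, this
gives $\lambda^2H\leq1$ for every $\lambda>0$. Set
\[
 h=\max\{H,1\},\qquad v=h^{1/4}-1,\qquad w=(h^{1/2}-1)^2 .
\]
These functions are locally Lipschitz off $\Sigma$, and $0\leq w\leq|H|$.
Since $|H|\leq Cr^{-2}$, both $v$ and $w$ vanish outside a tube
$\{r<r_0\}$ with $r_0=r_0(n,M)$, and
\begin{equation}\label{vw}
 v^2\leq\frac Cr,\qquad w=(h^{1/4}+1)^2v^2\leq\frac{Cv^2}{r}.
\end{equation}

{\it Step 1: An energy inequality across $\Sigma$.}
We claim that
\begin{equation}\label{caccioppoli}
 8\int|\nabla v|^2\phi\,dx\leq\int w\,(\Delta\phi+u\cdot\nabla\phi)\,dx
 \qquad\text{for }0\leq\phi\in C_c^\infty(\R^n).
\end{equation}
Almost everywhere,
\[
 (1-h^{-1/2})\nabla H=\nabla w,\qquad
 \nabla(1-h^{-1/2})\cdot\nabla H=\tfrac12h^{-3/2}|\nabla h|^2
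 =8|\nabla v|^2 .
\]
If $\phi$ is supported away from $\Sigma$, we therefore obtain
\eqref{caccioppoli} by multiplying $-\Delta H+u\cdot\nabla H\leq0$ by
$(1-h^{-1/2})\phi\geq0$ and integrating by parts. For general $\phi$, apply
this to $\chi_\eps\phi$. By \eqref{volume} and Lemma~\ref{lem:extension},
the terms in which $\chi_\eps$ is differentiated are bounded by
\[
 C_\phi\,\eps^{-2}\int_{A_\eps}|H|\,dx
 \leq C_\phi\|H\|_{L^2(A_\eps)}\longrightarrow0 .
\]
Fatou's lemma on the left and dominated convergence on the right give
\eqref{caccioppoli}.

{\it Step 2: A cutoff along the tube.}
For $R\geq1$ let
\[
 I(R)=\int_{\{|x''|<R\}}\frac{v^2}{r^2}\,dx .
\]
The integrand is at most $Cr^{-3}$ and is supported in the tube, so
$I(R)\leq CR^{n-m}$. Take $\phi=\zeta(r/r_0)\,\zeta(|x''|/R)$. In the tube
the first factor equals $1$, and hence
\[
 |\Delta\phi+u\cdot\nabla\phi|\leq\frac C{R^2}+\frac{C}{Rr}
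 \leq\frac C{Rr}.
\]
Using \eqref{hardy}, \eqref{caccioppoli}, and \eqref{vw} in turn, we find
\[
 I(R)\leq\int|\nabla v|^2\phi\,dx
 \leq\frac CR\int_{\{|x''|<2R\}}\frac wr\,dx\leq\frac CR\,I(2R).
\]
Apply this $k=n-m+1$ times (twice when $\Sigma$ is a line) to get
\[
 I(R)\leq CR^{-k}I(2^kR)\leq C/R .
\]
As $I$ is nonnegative and nondecreasing, it vanishes identically. Thus
$v\equiv0$, which means that $H\leq1$.
\end{proof}

\section{Global rigidity}\label{sec:rigidity}

\begin{lemma}\label{lem:zero}
If $(u,p)$ satisfies the hypotheses of Theorem~\ref{thm:main} and
$\frac12|u|^2+p\equiv0$, then $u\equiv0$ and $p\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{Heq}, $\p_iu_j=\p_ju_i$, so $\Delta u=\nabla\divg u=0$ off
$\Sigma$. In the identity $\int u\,\Delta(\chi_\eps\phi)\,dx=0$, the terms
in which $\chi_\eps$ is differentiated are $O(\eps^{-3}|A_\eps|)=O(\eps)$.
By Weyl's lemma, $u$ extends harmonically to $\R^n$. The mean value
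property and \eqref{volume} give $|u(x)|\leq C/R$ for all $R>0$. Hence
$u\equiv0$, and $p=-\frac12|u|^2\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\it Step 1: A radial test function.}
Fix $z\notin\Sigma$ and write $\rho=|x-z|$, $\nu=(x-z)/\rho$. For $R>|z|$
let
\[
 \phi=-\int_\rho^\infty t^{3-n}\zeta(t/R)\,dt .
\]
This function has compact support and is smooth away from $z$. It lies in
$W^{2,1}(\R^n)$, because $|\nabla\phi|\leq\rho^{3-n}$ and
$|\nabla^2\phi|\leq C\rho^{2-n}$. Since $u$ and $p$ are bounded near $z$,
mollification shows that \eqref{pressure} holds for this $\phi$. With
primes on $\phi$ denoting derivatives in $\rho$, the integrand is
\[
 \phi''\bigl(p+(u\cdot\nu)^2\bigr)
 +\frac{\phi'}{\rho}\bigl((n-1)p+|u|^2-(u\cdot\nu)^2\bigr).
\]
Substituting $\phi'=\rho^{3-n}\zeta(\rho/R)$ gives
\[
 \int\frac{(n-2)(u\cdot\nu)^2-2H}{\rho^{n-2}}\,\zeta(\rho/R)\,dx
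 =\int\frac{p+(u\cdot\nu)^2}{R\,\rho^{n-3}}\,\zeta'(\rho/R)\,dx .
\]
On the left, $-H=|H|$ by Proposition~\ref{prop:sign}. On the right, the
integrand is supported in $\{R\leq\rho\leq2R\}\subset B_{3R}$. In the
notation \eqref{scaling}, it follows that
\begin{equation}\label{key}
 \int_{B_R(z)}\frac{|H|}{\rho^{n-2}}\,dx
 \leq C\int_{B_3}\bigl(|u^R|^2+|p^R|\bigr)\,dx .
\end{equation}
The last integrand is at most $Cr^{-2}$, uniformly in $R$. Therefore
\begin{equation}\label{finite}
 \int|H|\,\rho^{2-n}\,dx<\infty .
\end{equation}

{\it Step 2: Blow-down.}
The pairs $(u^R,p^R)$ satisfy \eqref{pointwise} with the same constants.
Along some sequence $R_k\to\infty$ they thus converge in
$C^\infty_{\rm loc}(\R^n\setminus\Sigma)$ to a solution $(U,P)$ satisfying
\eqref{transverse}. For $0<a<b$, \eqref{finite} gives
\begin{align*}
 \int_{B_b\setminus B_a}\bigl|\tfrac12|u^R|^2+p^R\bigr|\,dx
 &=R^{2-n}\int_{B_{bR}\setminus B_{aR}}|H|\,dx\\
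 &\leq(b+1)^{n-2}\int_{\{|x|\geq aR\}}\frac{|H|}{\rho^{n-2}}\,dx
 \longrightarrow0
\end{align*}
as $R\to\infty$. Hence $\frac12|U|^2+P\equiv0$, and Lemma~\ref{lem:zero}
shows that $U$ and $P$ vanish. By dominated convergence, the right side of
\eqref{key} tends to zero along $R_k$. So $H\equiv0$, and a second use of
Lemma~\ref{lem:zero} gives $u\equiv0$.
\end{proof}

\section{Application to quantitative local regularity}\label{sec:local}

A blow-up reduces Theorem~\ref{thm:local} to the case of a small constant,
which is a perturbation of the Stokes system. For an isolated singularity
this reduction is made in \cite{BGLWX}, and the small case is treated by
Kim and Kozono~\cite{KK}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
{\it Step 1: Smallness near $\Sigma$.}
For each $\theta>0$ there is $\delta=\delta(n,M,\theta)\in(0,1/4)$ such
that
\begin{equation}\label{small}
 r|u|\leq\theta\qquad\text{in }B_{3/4}\cap\{0<r<\delta\}.
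\end{equation}
Otherwise there are solutions $u^{(k)}$ as in the theorem and points
$x_k\in B_{3/4}\setminus\Sigma$ with $r_k=|x_k'|\to0$ and
$r_k|u^{(k)}(x_k)|>\theta$. The fields
$y\mapsto r_ku^{(k)}\bigl((0,x_k'')+r_ky\bigr)$ solve \eqref{NS} and
satisfy \eqref{transverse} in $B_{1/(4r_k)}\setminus\Sigma$. Normalize
their pressures to vanish at one fixed point off $\Sigma$. By
\eqref{interior}, a subsequence converges in
$C^\infty_{\rm loc}(\R^n\setminus\Sigma)$. The limit $U$ is a solution
satisfying \eqref{transverse}, and $|U(e,0)|\geq\theta$ for some
$e\in S^{m-1}$. This contradicts Theorem~\ref{thm:main}.

{\it Step 2: A potential estimate.}
By \eqref{interior}, $|\nabla p|\leq Cr^{-3}$ in $B_{7/8}\setminus\Sigma$.
Integrating over a segment of length $1/8$ in the direction $(x'/r,0)$
shows that $r^2p$ is bounded in $B_{3/4}\setminus\Sigma$. The first
paragraph of the proof of Lemma~\ref{lem:extension} then shows that
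\eqref{NS} holds in distributions in $B_{3/4}$.

For any ball $B=B_s(z)\subset B_{3/4}$ and almost every $x\in B_{s/2}(z)$,
we claim that
\begin{equation}\label{potential}
 |u(x)|\leq C\int_B\frac{|u(y)|^2}{|x-y|^{n-1}}\,dy
 +\frac C{s^n}\int_B|u|\,dy .
\end{equation}
Let $G$ be the fundamental tensor of the Stokes system, so that
$|\nabla G(x)|\leq C|x|^{1-n}$, and put
$W_i=-\p_kG_{ij}*(\mathbf 1_Bu_ju_k)$. Both $|W(x)|$ and
\[
 s^{-n}\int_B|W|\,dy\leq Cs^{1-n}\int_B|u|^2\,dy
\]
are bounded by the first term on the right of \eqref{potential}. The
difference $u-W$ solves the homogeneous Stokes system in $B$, so it is
biharmonic there. Hence $|u-W|\leq Cs^{-n}\int_B|u-W|\,dy$ in
$B_{s/2}(z)$, and \eqref{potential} follows.

We also have
\begin{equation}\label{kernels}
 \int_{\R^n}\frac{|y'|^{-2}}{|x-y|^{n-1}}\,dy=\frac C{|x'|},\qquad
 \int_{B_1}\frac{|y'|^{-1/2}}{|x-y|^{n-1}}\,dy\leq C .
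\end{equation}
Indeed, integration over $y''\in\R^{n-m}$ turns the kernel into
$C|x'-y'|^{1-m}$. The first integral then converges for $x'\neq0$ and is
homogeneous of degree $-1$. The second is bounded because
$(m-1)+\frac12<m$.

{\it Step 3: Boundedness.}
For $z\in\Sigma\cap B_{1/2}$ and $0<s<1/4$, let
$N(s)=\sup_{B_s(z)\setminus\Sigma}r|u|$. By \eqref{potential},
\eqref{kernels}, and \eqref{volume},
\[
 N(\theta s)\leq C_0\bigl(N(s)+\theta\bigr)N(s),\qquad0<\theta\leq\tfrac12,
\]
where $C_0$ depends only on $n$. Fix $\theta$ with
$2C_0\theta\leq\theta^{3/4}$, and take $\delta$ from Step~1. For
$s\leq\delta$, \eqref{small} gives $N(s)\leq\theta$, so
$N(\theta s)\leq\theta^{3/4}N(s)$. Iterating, we obtain
$N(s)\leq(s/\delta)^{3/4}$ for $s\leq\delta$. Consequently
\[
 |u(x)|\leq Cr^{-1/4}\qquad\text{in }B_{1/2}\setminus\Sigma .
\]
For $r\leq\delta/2$ this follows on taking $z=(0,x'')$ and $s=2r$, and for
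$r>\delta/2$ it follows from \eqref{transverse}. Now \eqref{potential} with
$B=B_{1/2}$ and the second bound in \eqref{kernels} give $|u|\leq C$ almost
everywhere in $B_{1/4}$. The regularity statement \eqref{interior},
rescaled to $B_{1/4}$, completes the proof.
\end{proof}

\end{document}
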